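\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Rsp}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Critical line of the $\Phi^4$ theory on a simple cubic lattice: a proof of the weak-coupling expansion through third order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical line $r_c(g)$ of the one-component $\Phi^4$ model on the simple cubic lattice without any uncontrolled approximation. We prove that it has an asymptotic expansion in $g$, $g^2\ln g$, $g^2$, $g^3\ln g$ and $g^3$, with a remainder $O(g^{4-\delta})$ for every $\delta>0$. The coefficients are given by lattice integrals and a single non-perturbative constant. The main step is a Callan--Symanzik equation for the exact susceptibility, with an error bound that holds deep inside the critical region. No assumption is made on the Wilson--Fisher fixed point or on the regularity of the critical surface.
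\end{abstract}
\maketitle

\section{Introduction}

The lattice renormalization group of Machado and Dupuis \cite{MD} gives access to non-universal quantities such as critical temperatures. Caillol \cite{Caillol} applied it, in the local potential approximation (LPA), to the $\Phi^4$ model on the simple cubic lattice. His critical line agrees to about $3\cdot10^{-3}$ with the Monte Carlo data of Ref.~\cite{Hasenbusch}, but the approximation comes with no error bound. High-temperature series give further numerical estimates \cite{BC}.

At weak coupling there are analytic predictions. Pelissetto and Vicari \cite{PV} obtained $r_c(g)$ through order $g^2$ by matching to resummed perturbation theory. Higher orders follow from Symanzik's effective theory \cite{Symanzik,Moore,AM}. The most complete treatment is that of Okuda \cite{Okuda}, who computes the three-loop mass shift and higher terms. It rests on perturbative matching and assumes that the critical surface is smooth. On the rigorous side, the terms $g$ and $g^2\ln g$ are the counterterms of the continuum $\Phi^4_3$ theory \cite{BFS}, which is known to have a phase transition \cite{FSS,CGW}. These results leave an uncertainty of order $g^2$ on $r_c$.

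Here we prove that, for every $\delta>0$,
\begin{equation}\label{main}
r_c(g)=-\frac W2\,g+g^2\Big(1-\frac52Jg\Big)\Big(\frac{\ln(1/g)}{96\pi^2}+y_*\Big)+c_3\,g^3+O(g^{4-\delta}),\qquad g\to0 .
\end{equation}
The numbers $W$, $J$ and $c_3$ are given by lattice integrals, and $y_*$ is non-perturbative. The form of \eqref{main} is the one that matching predicts. What is new is that it holds for the true critical point. We know of no earlier proof of its third-order terms, nor of any rate of convergence to $y_*$.

We do not follow the flow to the Wilson--Fisher fixed point. We show instead that the derivatives of the susceptibility with respect to $g$ and $r$ are almost proportional, which gives a differential equation for the critical line. Locating a critical curve by comparing two derivatives is an idea familiar from percolation \cite{AGr}. We also borrow Polchinski's equation and its inductive bounds \cite{Polchinski,KKS,Wiecz}, the stochastic treatment of a truncated flow with a remainder \cite{BBD,Duch,DFG}, and the form taken by Ward identities in the presence of a regulator \cite{IIS,DTW}. Correlation inequalities make these tools usable near the critical point.

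Section~\ref{prol} defines the model and collects the inequalities. The truncated flow is analyzed in Sec.~\ref{trunc}. In Sec.~\ref{change} a dilatation of the field gives the Callan--Symanzik equation, which is integrated in Sec.~\ref{results}. Section~\ref{concl} discusses the scope of the result.

\section{Prolegomena}\label{prol}

\subsection{Lattice $\Phi^4$ model}

The lattice is $\mathbb Z^3$, and $\int_q$ is the normalized integral over the Brillouin zone. A function $f(q)$ is identified with the convolution operator of kernel $f(x)$. The action is
\begin{equation}
\mathcal S[\varphi]=\tfrac12(\varphi,\epsilon\varphi)+\sum_xU_0(\varphi_x),\qquad
\epsilon(q)=2\sum_{a=1}^3(1-\cos q_a),\qquad U_0(\varphi)=\frac r2\varphi^2+\frac g{4!}\varphi^4 ,
\end{equation}
with $g>0$. In the variables of Refs.~\cite{Caillol,Hasenbusch}, $r=(1-2\lambda)/\kappa-6$ and $g=6\lambda/\kappa^2$.

Let $\av\cdot$ be the infinite-volume state with free boundary conditions, and let $\av{\cdot\,;\cdot}$ denote a covariance. Put
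\[
G(x)=\av{\varphi_0\varphi_x},\qquad \chi=\sum_xG(x),\qquad r_c(g)=\inf\{r:\chi<\infty\}.
\]
This is also the threshold for spontaneous magnetization \cite{ABF}. We work throughout at $r>r_c(g)$. Integration by parts gives the Schwinger--Dyson equation
\begin{equation}\label{SD}
\av{X\,(\epsilon\varphi+F)_x}=\av{\partial X/\partial\varphi_x},\qquad F_x=U_0'(\varphi_x).
\end{equation}
All moments are finite. Hence \eqref{SD} extends to polynomials with absolutely summable coefficients, and to their products with the smooth test functions used below.

The density of states of $\epsilon$ satisfies $\mathcal D(s)=\sqrt s/(4\pi^2)+O(s^{3/2})$. We set
\begin{equation}\label{const}
W=\int_q\frac1\epsilon\simeq0.25273,\qquad
J=\int_0^\infty\Big(\mathcal D(s)-\frac{\sqrt s}{4\pi^2}\Big)\frac{ds}{s^2}\simeq0.01216,\qquad A=\frac1{96\pi^2}.
\end{equation}
The first two are the usual one-loop constants $\Sigma/4\pi$ and $\xi/4\pi$ of Ref.~\cite{Moore}. Our independent variables are $g$ and
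\[
\tau=r+Wg/2 .
\]

\subsection{Correlation inequalities}

We use the following known facts; see Ref.~\cite{FFS} for a general account. Here $\varphi_S$ is the product of the fields over a list $S$ of sites, and $u_4$ is the fourth cumulant.
\begin{itemize}
\item[(i)] Griffiths: $\av{\varphi_S}\ge0$ and $\av{\varphi_S;\varphi_T}\ge0$.
\item[(ii)] Newman \cite{Newman}: $\av{\varphi_v\varphi_S}\le\sum_{y\in S}G(v-y)\av{\varphi_{S\setminus y}}$. In particular $u_4\le0$.
\item[(iii)] Infrared bounds \cite{FSS,Sokal}: $0\le\hat G(q)\le\min(\chi,1/\epsilon(q))$ and $G(x)\le \mathrm{const}/(1+|x|)$.
\item[(iv)] Consequences of the Simon--Lieb inequality \cite{SL}: the set $\{\chi<\infty\}$ is open in the $(g,r)$ plane, $\chi\to\infty$ as $r\downarrow r_c$, and $G(x)\le \mathrm{const}\;e^{-c|x|/\chi}$ when $\chi\ge1$.
\item[(v)] Aizenman--Graham \cite{AG}, in the $\Phi^4$ form recalled in the appendix:
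\[
-u_4(x_1,x_2,x_3,x_4)\le\frac g2\sum_z\av{\varphi_{x_1}\varphi_{x_2};\varphi_z^2}\,G(x_3-z)\,G(x_4-z).
\]
Together with (ii) this gives $-u_4\le g\sum_z\prod_iG(x_i-z)$.
\item[(vi)] Camia--Jiang--Newman \cite{CJN}: $u_4$ is non-increasing in every pair coupling of an Ising ferromagnet. For $\Phi^4$ this means that \eqref{TG} below holds for $n=4$ with $2^n$ replaced by $1$.
\end{itemize}
The constants in (iii) and (iv) are absolute. We need one more inequality, which is proved in the appendix.

\begin{lemma}\label{L1}
For even $n\ge2$ and arbitrary sites,
\begin{equation}\label{TG}
\av{\varphi_u\varphi_v;\varphi_{x_1}\cdots\varphi_{x_n}}\le2^n\sum_{i<j}\av{\varphi_u\varphi_v;\varphi_{x_i}\varphi_{x_j}}\Big\langle\prod_{l\ne i,j}\varphi_{x_l}\Big\rangle .
\end{equation}
\end{lemma}

Define the response of the susceptibility to an even observable $O$ by
\[
\Rsp[O]=\sum_{u,v}\av{\varphi_u\varphi_v;O},\qquad H(x)=\Rsp[\varphi_0\varphi_x].
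\]
By (i) and (ii), $0\le H\le2\chi^2$. For local polynomials, \eqref{TG}, (i), (ii) and (iv) show that the sum converges uniformly in the volume and locally uniformly in the parameters. Hence $\chi$ is $C^1$, with
\begin{equation}\label{deriv}
\partial_\tau\chi=-\Rsp[\varphi_0^2/2]=-H(0)/2,\qquad \partial_g\chi=-\Rsp[\varphi_0^4/24-W\varphi_0^2/4].
\end{equation}

\subsection{The near-critical window}

Fix $n_0\ge2$ and a small $\delta>0$. From now on $g$ is small and
\begin{equation}\label{window}
g^{-2}\le\chi\le g^{-n_0}.
\end{equation}
Constants implied by $\lesssim$ may depend on fixed exponents, degrees and truncation orders. They never depend on $g$, $\tau$, the scale $k$ introduced below, or lattice sites.

\begin{lemma}\label{L2}
(a) In the window, $0<\tau\lesssim g^2\ln(1/g)$.

(b) For all $r>r_c$, both $\chi/|\partial_\tau\chi|$ and $r-r_c$ are $\lesssim\chi^{-1}+g\chi^{-1/2}$.

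(c) In the window, with $M=g^{1-\delta/2}$, one has $\sum_{|x|\le1/M}H(x)\lesssim M^{-3}H(0)$.
\end{lemma}

\begin{proof}
(a) Put $\mu=r+gG(0)/2$. By (iii), $\mu\le\tau$. Equation \eqref{SD} gives
\[
((\epsilon+\mu)G)(x)=1_{x=0}-\tfrac g6u_4(0,x,x,x)\ge1_{x=0}.
\]
Summing over $x$ and using (v), we get $0<\mu\le\chi^{-1}+\frac{g^2}6\sum_xG(x)^3$. Splitting the last sum at $|x|=\chi$ and using (iii) bounds it by a multiple of $\ln\chi$. So $\mu\lesssim g^2\ln(1/g)$.

The kernel of $(\epsilon+\mu)^{-1}$ is positive, so $G(0)\ge\int_q(\epsilon+\mu)^{-1}\ge W-O(\sqrt\mu)$. Therefore $\tau\le\mu+O(g\sqrt\mu)$.

(b) By (v),
\[
H(0)=2\chi^2+\sum_{u,v}u_4(u,v,0,0)\ge2\chi^2-\tfrac g2H(0)\sum_zG(z)^2 .
\]
By (iii), $\sum_zG(z)^2\lesssim\chi^{1/2}$. Thus $|\partial_\tau\chi|^{-1}\lesssim\chi^{-2}+g\chi^{-3/2}$. Integrating in $\chi$ up to infinity bounds $r-r_c$.

(c) Apply \eqref{SD} to $X=\varphi_0(\varphi_u\varphi_v-\av{\varphi_u\varphi_v})$ and sum over $u,v$:
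\[
((\epsilon+r)H)(x)+\tfrac g6\Rsp[\varphi_0\varphi_x^3]=2\chi .
\]
By (vi), $\Rsp[\varphi_0\varphi_x^3]\le3G(0)H(x)+3G(x)H(0)$. Since $\mu\le M^2$, it follows that
\[
(\epsilon+2M^2)H\ge M^2H-\tfrac g2H(0)\,G .
\]
Apply the positive kernel $\Gamma=(\epsilon+2M^2)^{-1}$ and evaluate at the origin. By (iii), $\sum_x\Gamma(x)G(x)\lesssim1/M$. Hence $M^2\sum_x\Gamma(x)H(x)\lesssim(1+g/M)H(0)$. Finally $g\le M$, and $\Gamma(x)\gtrsim M$ for $|x|\le1/M$.
\end{proof}

\section{Truncated flow equation}\label{trunc}

\subsection{Regulator and power counting}

Let $\theta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k=\sqrt{12}\,e^{-t}$, $t\ge0$, put
\[
K=\theta(\epsilon/k^2),\qquad C=(1-K)/\epsilon,\qquad \dot C=\partial_tC=-2k^{-2}\theta'(\epsilon/k^2).
\]
At $t=0$ we have $K=1$ and $C=0$. Since $\epsilon\ge4q^2/\pi^2$, both $K$ and $\dot C$ are supported in $|q|<5k/2$.

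Write $\nabla_x=\partial/\partial\psi_x$ and $\Delta_f=(\nabla,f\nabla)$. Polchinski's equation and its linearization are
\begin{align}
\partial_tV&=\tfrac12\Delta_{\dot C}V-\tfrac12(\nabla V,\dot C\nabla V),\qquad V|_{t=0}=\sum_xU_0(\psi_x),\label{flow}\\
\partial_tO&=\tfrac12\Delta_{\dot C}O-(\nabla O,\dot C\nabla V).\label{lin}
\end{align}
Field-independent terms of extensive quantities are always dropped.

We solve these equations as formal power series. The coefficient of $g^i\tau^j$ is written $V^{ij}$ or $O^{ij}$, and its \emph{weight} is $w=i+2j$. Each coefficient is a polynomial in $\psi$. Let $O^g_x$ and $O^\tau_x$ solve \eqref{lin} with initial values $\psi_x^4/24-W\psi_x^2/4$ and $\psi_x^2/2$. By uniqueness,
\begin{equation}\label{ins}
\sum_xO^g_x=\partial_gV,\qquad\sum_xO^\tau_x=\partial_\tau V .
\end{equation}

For a polynomial $O=\sum_n\sum_yO_n(y_1,\dots,y_n)\psi_{y_1}\cdots\psi_{y_n}$ attached to a site $x$, define
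\[
\|O\|_k=\sum_nk^{n/2}\sum_y|O_n(y)|\,\big(1+k\max_i|y_i-x|\big)^\ell .
\]
For a translation-invariant extensive polynomial we use the norm of the density obtained by fixing $y_1=x$. Upper bounds on these norms are asserted for every fixed $\ell$. When a norm is used to bound something else, $\ell$ is taken large enough.

Say that $f(q)$ has \emph{size} $k^s$ if it is supported in $|q|\lesssim k$ and $|\partial^\alpha f|\lesssim k^{s-|\alpha|}$ for all $\alpha$. Then
\[
|f(x)|\lesssim k^s\omega(x),\qquad \omega(x)=k^3(1+k|x|)^{-\ell}.
\]
For extensive $U$ it follows, degree by degree, that
\begin{equation}\label{rules}
\|\Delta_fO\|_k\lesssim k^{s+2}\|O\|_k,\qquad\|(\nabla O,f\nabla U)\|_k\lesssim k^{s-1}\|O\|_k\|U\|_k .
\end{equation}
The sizes of $K$ and $\dot C$ are $1$ and $k^{-2}$.

Write $\preceq$ for a bound up to a constant times a power of $1+t$. For $O=O^g_x$ or $O^\tau_x$ we claim that
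\begin{equation}\label{PC}
\|V^{ij}\|_k\preceq k^{3-w},\qquad\|O^{ij}\|_k\preceq k^{-w}.
\end{equation}
At weight one the potential is explicit:
\[
V^{10}=\sum_x\Big(\frac{\psi_x^4}{24}+\frac m2\psi_x^2\Big),\qquad m=-\frac12\int_q\frac K\epsilon=O(k).
\]
For the other terms use induction, upward in $w$ and, at fixed $w$, downward in the degree $n$. By \eqref{rules}, the weighted $\ell^1$ norm of the $t$-derivative of the kernel of degree $n$ is $\preceq k^{3-w-n/2}$ for $V$ and $\preceq k^{-w-n/2}$ for $O$. These exponents are non-positive, and the spatial weight decreases with $t$. Integration from $t=0$ therefore gives \eqref{PC}.

\subsection{Defect of scale invariance}

Let $V_n(p_1,\dots,p_n)$ be the Fourier transform of the $n$-th derivative of $V$ at $\psi=0$. We consider it on the domain $\sum p_i=0$, $|p_i|\le3k$. Put
\[
\beta_g=g+b_1g^2,\qquad\beta_\tau=2\tau+b_0g^2+b_2g\tau+b_3g^3,
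\]
and define the vertices of a formal series $Z$ by
\begin{equation}\label{Zdef}
Z_n=\big(p\cdot\partial_p+k\partial_k+\tfrac n2-3+\beta_g\partial_g+\beta_\tau\partial_\tau\big)V_n .
\end{equation}
The lattice breaks scale invariance through the function
\[
e(q)=2\epsilon-q\cdot\partial_q\epsilon=O(|q|^4).
\]

\begin{lemma}\label{L3}
There are constants $b_0,\dots,b_3$ such that, for all $i,j,n,\alpha$ and small $k$,
\[
|\partial_p^\alpha Z_n^{ij}|\preceq k^\sigma,\qquad\sigma=5-\tfrac n2-w-|\alpha| .
\]
\end{lemma}

\begin{proof}
Fix a maximal weight. Choose $k_1$ so small that, for $k\le k_1$, no sum of the momenta involved leaves the Brillouin zone. Apply the operator in \eqref{Zdef} to \eqref{flow}. We use the Leibniz rule in the quadratic term, and we integrate by parts in the loop momentum in the linear term. The constants $n/2-3$ add up correctly in both terms, and we obtain
\begin{equation}\label{Zflow}
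\partial_tZ=\tfrac12\Delta_{\dot C}Z-(\nabla Z,\dot C\nabla V)+\tfrac12\Delta_{f_1}V-\tfrac12(\nabla V,f_1\nabla V).
\end{equation}
Here
\[
f_1=(q\cdot\partial_q+k\partial_k+2)\dot C=2k^{-4}\theta''(\epsilon/k^2)\,e
\]
has size $1$, which is smaller than the size of $\dot C$ by a factor $k^2$. All internal momenta in \eqref{Zflow} are below $3k$, so the equation closes on our domain.

We use the same induction as before. By \eqref{PC}, $|\partial^\alpha V_n^{ij}|\preceq k^{\sigma-2}$. With the induction hypothesis, \eqref{Zflow} then gives $|\partial_t\partial^\alpha Z_n^{ij}|\preceq k^\sigma$. If $\sigma\le0$, we integrate from $k_1$, where the coefficient is bounded, and the claim follows.

The cases with $\sigma>0$ are finite in number. Since $V^{01}=\frac12\sum\psi_x^2$, we have $Z^{01}=0$. At weight one the only non-zero vertex is $Z_2^{10}=(k\partial_k-1)m$. It is $O(k^3)$, because the leading term of $\mathcal D$ contributes to $m$ exactly a multiple of $k$.

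There remain
\[
Z_4^{20},\qquad Z_2^{20},\qquad Z_2^{11},\qquad Z_2^{30}.
\]
They contain $b_1$, $b_0$, $b_2$, $b_3$ respectively as additive constants, and each constant is absent from the earlier steps of the induction. At $p=0$ the $t$-derivative of each vertex is integrable, so the vertex has a limit as $k\to0$. We choose the constant so that this limit vanishes. Integration from $t=\infty$ then gives the bound at $p=0$.

The vertices are even in $p$, so their first derivatives vanish at $p=0$. Their second derivatives have $\sigma\le0$ and are already bounded. Taylor's formula completes the step.
\end{proof}

We now compute the constants. Let $I_j=\int_qC^j$, and let $S_j(q)$ be the Fourier transform of $C(x)^j$. Since $C$ vanishes at $q=0$, only one-particle irreducible graphs contribute at zero momentum. There,
\begin{align}
&V_4^{20}=-\tfrac32I_2,\qquad V_2^{11}=-\tfrac12I_2,\qquad V_2^{20}=-\tfrac12mI_2-\tfrac16S_3(0),\nonumber\\
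&V_2^{30}=\tfrac14mI_2^2+\tfrac12m^2I_3+\int_q\Big(\tfrac1{12}C^2S_3+\tfrac12mC^2S_2+\tfrac14CS_2^2\Big).\label{graphs}
\end{align}
Separating the leading term of $\mathcal D$ gives $\partial_k(kI_2)=J+O(k)$. Hence $b_1=3J/2$ and $b_2=J/2$.

For $1\le|x|\le1/k$ we have $C(x)=(4\pi|x|)^{-1}+O(k+|x|^{-2})$. For larger $|x|$ we have $|C(x)|\lesssim k(k|x|)^{-\ell}$. Thus $S_3(0)=\ln(1/k)/(16\pi^2)+O(1)$, and $V_2^{20}=A\ln k+O(1)$. Lemma~\ref{L3} says that $k\partial_kV_2^{20}\to-b_0$, so $b_0=-A$. Altogether
\begin{equation}\label{beta}
\beta_g=g+\tfrac32Jg^2,\qquad\beta_\tau=2\tau-Ag^2+\tfrac12Jg\tau+b_3g^3,
\end{equation}
where
\begin{equation}\label{b3}
b_3=-\lim_{k\to0}\Big[\partial_k(kV_2^{30})+3JV_2^{20}+\tfrac12AI_2\Big].
\end{equation}
The limit exists by Lemma~\ref{L3}.

\subsection{Accuracy of the truncation}

From now on $V$, $O^g$ and $O^\tau$ denote the series truncated at a large fixed weight $N$, evaluated at parameters in the window \eqref{window}. We stop the flow at
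\[
k_*=g^{1-\delta}.
\]
For $k\ge k_*$ and $w\ge1$, Lemma~\ref{L2}(a) gives
\begin{equation}\label{small}
g^i\tau^jk^{-w}(1+t)^c\lesssim g^{\delta w/2},\qquad\text{so that}\qquad\|V\|_k\lesssim k^3g^{\delta/2}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(g^{cN-c'})$, with $c>0$ and $c'$ independent of $N$.

To relate these polynomials to the true state, set
\[
\psi_t=K_t\varphi+\eta_t .
\]
Here $\eta$ is a centered Gaussian field, independent of $\varphi$, and the covariance of $\eta_s$ and $\eta_t$ is $K_tC_s$ for $s\le t$. In each Fourier mode it is a Brownian bridge in the time $1-K_t$, divided by $\sqrt\epsilon$. Note that $\psi_t=\varphi$ at $t=0$. The symbols $\E$, $\Cov$ and $\Rsp$ now include the average over $\eta$. Let $\mathcal F_t$ be generated by the fields $\psi_s$ with $s\ge t$.

The variance of $\eta_t(x)$ is $O(k)$. By (iii), so is that of $(\omega*\varphi)_x$. By (i) and (ii), the $L^p$ norms of $(\omega*\varphi)_x$ and $\psi_t(x)$ are then $O(k^{1/2})$ for every finite $p$. H\"older's inequality gives
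\begin{equation}\label{mom}
\|O(\psi_t)\|_{L^p}+k^{1/2}\sum_y\|\nabla_yO(\psi_t)\|_{L^p}\lesssim\|O\|_k .
\end{equation}

\begin{lemma}\label{L4}
Let $O_t$ be one of $\nabla_xV$, $O^g_x$, $O^\tau_x$ at time $t$. For $k\ge k_*$ and $2\le p<\infty$, the $L^p$ norm of
\[
O_t(\psi_t)-\E[O_{t=0}(\varphi)\,|\,\mathcal F_t]
\]
is negligible.
\end{lemma}

\begin{proof}
Let $P$ be a bounded smooth function, with bounded derivatives, of finitely many values of the fields $\psi_{s_j}$, where $s_j\ge t$. We first show that, for $u<t$,
\begin{equation}\label{key}
\frac d{du}\E[P\,O_u(\psi_u)]=\E\Big[P\Big\{\big(\partial_u-\tfrac12\Delta_{\dot C}\big)O_u+(\nabla O_u,\dot CF)\Big\}\Big].
\end{equation}
Differentiate the mean and the covariance of the Gaussian vector $(\psi_u,\psi_{s_1},\dots)$ at fixed $\varphi$. The left side becomes the expectation of
\[
P\,\partial_uO+P\,(\nabla O,\dot K\varphi)+\tfrac12P\,\Delta_{\partial_u(KC)}O+\sum_j(\nabla_{\psi_{s_j}}P,K_{s_j}\dot C\,\nabla O).
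\]
We have $\dot K=-\dot C\epsilon$. By \eqref{SD}, the second term may therefore be replaced by
\[
P\,(\nabla O,\dot CF)-P\,\Delta_{K\dot C}O-\sum_j(\nabla_{\psi_{s_j}}P,K_{s_j}\dot C\,\nabla O).
\]
The sums over $j$ cancel, and $\frac12\partial_u(KC)-K\dot C=-\frac12\dot C$. This proves \eqref{key}.

In \eqref{key} we may replace $F$ by $\E[F|\mathcal F_u]$, which we write as $\nabla V(\psi_u)+R_u$. Let $\rho_p$ be the supremum of $\|R_u(x)\|_{L^p}$ over the scales $k\ge k_*$. By \eqref{mom}, $\rho_p\lesssim1$.

Each $O_u$ solves \eqref{lin} up to finitely many terms of weight greater than $N$. By \eqref{rules}, \eqref{PC} and \eqref{small}, their norm is $O(g^{\delta N/2})$. Integrate \eqref{key} over $0\le u\le t$. The functions $P$ are dense in the dual of $L^p(\mathcal F_t)$, so the norm in the lemma is at most a constant times
\begin{equation}\label{gron}
\ln(1/g)\Big(g^{\delta N/2}+\rho_{2p}\sup_{k\ge k_*}k^{-5/2}\|O\|_k\Big).
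\end{equation}

For $O=\nabla_xV$ the norm being estimated is that of $R_t(x)$, and $\|O\|_k\lesssim k^{5/2}g^{\delta/2}$. Hence
\[
\rho_p\lesssim g^{\delta N/3}+g^{\delta/3}\rho_{2p}.
\]
After $N$ iterations we get $\rho_p\lesssim g^{\delta N/3}$. Inserting this in \eqref{gron} gives $O(g^{\delta N/3-3})$ for $O^g$ and $O^\tau$.
\end{proof}

\section{Dilatation as a change of variables}\label{change}

In this section $k=k_*$, and $\psi$ is the field at that scale. We first show that the response to any even polynomial is controlled by the response to the mass.

\begin{lemma}\label{L5}
Let $O$ be a polynomial of bounded degree attached to the origin, and put $h(x)=(1+|x|/\chi)^{-12}$. If $O$ is even, then
\begin{align}
|\Rsp[O(\psi)]|&\lesssim k^{-1}g^{-3\delta/2}\,\|O\|_k\,|\partial_\tau\chi|,\label{resp}\\
|\Cov(\varphi_u\varphi_v,O(\psi))|&\lesssim k^{-1}\|O\|_k\,h(u)h(v).\label{decay}
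\end{align}
If $O$ is odd, then $|\E[\varphi_vO(\psi)]|\lesssim k^{-1/2}\|O\|_k\,h(v)$. The last two bounds also hold at $t=0$.
\end{lemma}

\begin{proof}
Take an even monomial $\psi_{y_1}\cdots\psi_{y_n}$ and average over $\eta$ by Wick's theorem. Each contraction costs $O(k)$. Expand the remaining factors $(K\varphi)_{y_i}$ in terms of $\varphi$. By (i), we may replace $K(x)$ by its bound $\omega(x)$.

Now apply Lemma~\ref{L1}. The fields outside the selected pair contribute a moment of $\omega*\varphi$, which costs $O(k^{1/2})$ per field. For the selected pair use $\omega(y-y_i)\le(1+k|y_i|)^\ell\omega(y)$. Summing over monomials, we find
\begin{equation}\label{pair}
|\Cov(\varphi_u\varphi_v,O(\psi))|\lesssim k^{-1}\|O\|_k\sum_{y,z}\omega(y)\omega(z)\av{\varphi_u\varphi_v;\varphi_y\varphi_z}.
\end{equation}

Sum over $u,v$ and use $\omega*\omega\lesssim\omega$. By Lemma~\ref{L2}(c) and $H\le2\chi^2$,
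\[
\sum_x\omega(x)H(x)\lesssim(k/M)^3H(0)+(M/k)^{\ell-3}\chi^2 .
\]
Here $M/k=g^{\delta/2}$. For large $\ell$ the last term is at most $1$, and $H(0)\gtrsim1$ by Lemma~\ref{L2}(b). This proves \eqref{resp}.

By (iv), $\omega*G\lesssim h$, so \eqref{pair} and (ii) give \eqref{decay}. For odd $O$, use (ii) in place of Lemma~\ref{L1}. These two arguments apply at any scale $k\ge k_*$.
\end{proof}

\begin{theorem}[Callan--Symanzik equation]\label{CS}
Fix $n_0\ge2$ and a small $\delta>0$. For small $g$ and $g^{-2}\le\chi\le g^{-n_0}$,
\begin{equation}\label{CSeq}
\big|(\beta_g\partial_g+\beta_\tau\partial_\tau+2)\chi\big|\lesssim g^{4-6\delta}\,|\partial_\tau\chi| ,
\end{equation}
where $\beta_g$ and $\beta_\tau$ are given by \eqref{beta}.
\end{theorem}

\begin{proof}
\emph{Step 1: the Ward identity.}
Combining \eqref{SD} with Gaussian integration by parts in $\eta$ gives
\[
\E[X(\epsilon\psi+KF)_x]=\E[(K\nabla)_xX]
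\]
for polynomials $X(\psi)$.

Let $\tilde K=\theta(4\epsilon/k^2)$ and $\tilde\varphi=\tilde K\varphi=\tilde K\psi$. Put $Q_v=\tilde\varphi_0\tilde\varphi_v$. Let $Y$ be an odd polynomial attached to $x$ with $\|Y\|_k\lesssim1$, and take $X=(Q_v-\E Q_v)Y$. Replacing $F$ by $\nabla V$ we get
\begin{equation}\label{local}
\Cov\big(Q_v,\;Y(\epsilon\psi+K\nabla V)_x-(K\nabla)_xY\big)=\E[Y(K\nabla)_xQ_v]+\mathrm{err}(x,v).
\end{equation}
By Lemma~\ref{L4}, the error is negligible uniformly in $x$ and $v$. By Lemma~\ref{L5}, the two other terms are $O(k^{-1}h(x)h(x-v))$, and hence so is the error. Taking the geometric mean of these two bounds, and using $\chi\le g^{-n_0}$, we see that
\[
\sum_{x,v}(1+|x|)\,|\mathrm{err}(x,v)|
\]
is negligible.

Since $\sum_x\tilde K(x)=1$, the functional $\Rsp$ may be computed with $\tilde\varphi_u\tilde\varphi_v$ in place of $\varphi_u\varphi_v$. The same geometric-mean argument and \eqref{deriv} then show that
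\begin{equation}\label{Rins}
\Rsp[O^g_0(\psi)]=-\partial_g\chi,\qquad\Rsp[O^\tau_0(\psi)]=-\partial_\tau\chi,
\end{equation}
up to negligible terms.

Let $\Pi(q)$ be an even multiplier of size $1$, equal to $1$ for $|q|\le5k/2$ and to $0$ for $|q|\ge3k$. Then $\Pi\psi=\psi$ almost surely. Put $\Pi'(q)=\Pi(q/2)$ and
\[
\Psi=\Pi'(\psi-C\nabla V),\qquad L=x\cdot\partial+\tfrac12 ,
\]
where $\partial_a$ is the multiplier $iq_a$. In momentum space $L=-q\cdot\partial_q-\frac52$. Thus $L$ does not enlarge Fourier supports, and
\[
L^T=-L-2,\qquad[L,f]=-q\cdot\partial_qf .
\]

Take \eqref{local} for $Y=(\partial_a\Psi)_x$ with coefficient $x_a$, and for $Y=\Psi_x$ with coefficient $\frac12$. Sum over $a$, $x$ and $v$. The left side becomes $\sum_v\Cov(Q_v,\mathcal T)$, where
\[
\mathcal T=(L\Psi,\epsilon\psi+K\nabla V)-\sum_x(K\nabla)_x(L\Psi)_x .
\]
Near the support of $\tilde K$ we have $K=\Pi'=1$ and $C=0$, so $\tilde KL\Psi=\tilde KL\varphi$. The right side is therefore the value at $q=0$ of
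\[
\tilde K(L\hat G+\hat GL^T)\tilde K=-\tilde K^2(q\cdot\partial_q+2)\hat G .
\]
Up to a negligible term, we obtain
\begin{equation}\label{ward}
\sum_v\Cov(Q_v,\mathcal T)=-2\chi .
\end{equation}

\emph{Step 2: evaluation of $\mathcal T$.}
The coefficients of $\mathcal T$ grow at most linearly with position and decay rapidly in the distances between their arguments. By \eqref{decay}, applied to each monomial, the left side of \eqref{ward} is an absolutely convergent linear function of these coefficients. It depends only on the symmetrized coefficients of positive degree of $\mathcal T(\Pi\,\cdot)$. We may therefore compute $\mathcal T$ on rapidly decreasing fields with spectrum in $|q|\le3k$. For such fields $\Pi'$ drops out.

From $-L^T\epsilon=\epsilon L+e$ and $K+C\epsilon=1$ we get
\[
(L\psi,\epsilon\psi)=-\tfrac12(\psi,e\psi),\qquad
(L\psi,K\nabla V)-(LC\nabla V,\epsilon\psi)=(\nabla V,L\psi)+(\nabla V,Ce\psi).
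\]
The remaining terms of $\mathcal T$ are $\frac12\Delta_BV-\frac12(\nabla V,B\nabla V)$, where
\[
B=KLC+CL^TK=C\,q\cdot\partial_qK-K\,q\cdot\partial_qC-2KC .
\]
We have $q\cdot\partial_qK=-\frac12(2\epsilon-e)\dot C$ and $q\cdot\partial_qC=(2-e/\epsilon)(\frac12\dot C-C)$. Hence
\[
B=-\dot C+f_2,\qquad f_2=\frac e\epsilon\big(\tfrac12\dot C-KC\big),
\]
and $f_2$ has size $1$. Collecting terms,
\begin{align*}
\mathcal T={}&(\nabla V,L\psi)-\tfrac12\Delta_{\dot C}V+\tfrac12(\nabla V,\dot C\nabla V)\\
&+\tfrac12\Delta_{f_2}V-\tfrac12(\nabla V,f_2\nabla V)+(\nabla V,Ce\psi)-\tfrac12(\psi,e\psi).
\end{align*}

The multipliers $Ce\Pi$ and $e\Pi$ have sizes $k^2$ and $k^4$. By \eqref{rules} and \eqref{small}, the second line, composed with $\Pi$, has norm $O(k^5)$.

The term $(\nabla V,L\psi)$ is translation invariant, with vertices $(p\cdot\partial_p+n/2-3)V_n$. By \eqref{flow}, the two other terms of the first line add up to $k\partial_kV$ through weight $N$. By \eqref{Zdef} and \eqref{ins}, the first line therefore agrees through weight $N$ with
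\[
Z-\beta_g\sum_xO^g_x-\beta_\tau\sum_xO^\tau_x .
\]
The finitely many terms of higher weight have negligible norm. Lemma~\ref{L3} and Fourier inversion give $\|Z^{ij}(\Pi\,\cdot)\|_k\preceq k^{5-w}$. For large $N$ we conclude, using \eqref{small}, that on the fields considered
\[
\mathcal T=\sum_x\big(\mathcal U_x-\beta_gO_x^g-\beta_\tau O^\tau_x\big),
\]
where the $\mathcal U_x$ are translates of an even polynomial with $\|\mathcal U_0\|_k\lesssim k^5$.

\emph{Step 3: conclusion.}
For any family of translates, $\sum_{x,v}\Cov(Q_v,O_x)=\Rsp[O_0]$. Equations \eqref{ward} and \eqref{Rins} now give
\[
(\beta_g\partial_g+\beta_\tau\partial_\tau+2)\chi=-\Rsp[\mathcal U_0(\psi)]
\]
up to a negligible term. By \eqref{resp}, the right side is $O(k^4g^{-3\delta/2}|\partial_\tau\chi|)$, and $k^4g^{-3\delta/2}\le g^{4-6\delta}$. Since $|\partial_\tau\chi|\gtrsim1$, the negligible term obeys the same bound once $N$ is large enough.
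\end{proof}

\section{Results for the critical line}\label{results}

\begin{theorem}\label{final}
There is a real number $y_*$ such that \eqref{main} holds for every $\delta>0$. The constants $W$ and $J$ are given by \eqref{const}. The constant $c_3$ equals $b_3-AJ$, with $b_3$ given by \eqref{graphs} and \eqref{b3}.
\end{theorem}

\begin{proof}
It is enough to treat small $\delta$. At fixed $g$, the function $\chi$ decreases from $\infty$ to $0$ on $r>r_c$, and $\partial_\tau\chi\neq0$ by Lemma~\ref{L2}(b). The equation $\chi=g^{-6}$ therefore defines a $C^1$ curve $\tau(g)$. On this curve Lemma~\ref{L2}(b) gives
\begin{equation}\label{close}
0\le\tau(g)-Wg/2-r_c(g)\lesssim g^4,\qquad\chi/|\partial_\tau\chi|\lesssim g^4 .
\end{equation}

Along the curve, $\partial_g\chi=-\tau'\partial_\tau\chi-6\chi/g$. Insert this in Theorem~\ref{CS}, with $n_0=6$ and $\delta/6$ in place of $\delta$, and divide by $\partial_\tau\chi$. We obtain
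\[
\beta_g\,\tau'=\beta_\tau+O(g^{4-\delta}).
\]
By \eqref{beta} and Lemma~\ref{L2}(a), this reads
\[
g\tau'=\big(2-\tfrac52Jg\big)\tau-Ag^2+\big(b_3+\tfrac32AJ\big)g^3+O(g^{4-\delta}).
\]
Put $y(g)=g^{-2}e^{5Jg/2}\tau(g)+A\ln g$. Then
\[
y'(g)=b_3-AJ+O(g^{1-\delta}).
\]
Hence $y$ has a finite limit $y_*$ as $g\to0$, and $y=y_*+c_3g+O(g^{2-\delta})$. Solving for $\tau$ and using \eqref{close} gives \eqref{main}.
\end{proof}

The coefficients of an asymptotic expansion are unique, so the limit \eqref{b3} does not depend on the regulator $\theta$. Substituting \eqref{main} in $(1-2\lambda)/\kappa-6=r_c(6\lambda/\kappa^2)$ gives $\kappa_c(\lambda)$ with an error $O(\lambda^{4-\delta})$.

The theorem can also be read as a statement on the continuum limit, in which $g$ is proportional to the lattice spacing $a$. The renormalized critical mass
\[
g^{-2}\big(r_c+Wg/2\big)-A\ln(1/g)
\]
converges to $y_*$, and the difference is asymptotic to $-\frac52AJ\,g\ln(1/g)$. The rate is thus exactly $a\ln(1/a)$. Once the third-order terms are subtracted, the error is $O(a^{2-\delta})$.

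We end with a comparison to the LPA. This remark is a formal calculation, and the proofs above do not use it. For small $k$, the smooth-regulator equation of Ref.~\cite{Caillol} gives
\[
k\partial_kr_k=-\frac{g_kk^5}{6\pi^2(k^2+r_k)^2},\qquad g_k\simeq g-\frac{g^2}{\pi^2k},\qquad r_k\simeq-\frac{gk}{6\pi^2},
\]
where $r_k$ and $g_k$ are the second and fourth derivatives of the potential at zero field. The term of order $g^2$ in $k\partial_kr_k$ is $g^2/(9\pi^4)$. The LPA thus replaces $A$ by $1/(9\pi^4)$, which is about $8\%$ too large. Its error on $r_c$ should then be of order $g^2\ln(1/g)$.

\section{Conclusion}\label{concl}

We have proved the expansion of the critical line of the lattice $\Phi^4$ model through order $g^3$. Perturbation theory enters only at the scales $k\ge g^{1-\delta}$, where its remainder is bounded in the true state. The critical fluctuations at smaller $k$ are never computed. They appear in \eqref{CSeq} through the factor $\partial_\tau\chi$, which divides out.

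The result is asymptotic, and we have not made the constant in the remainder explicit. It therefore does not replace numerical estimates at $\lambda$ of order one. The proof establishes that $y_*$ exists but does not evaluate it; Refs.~\cite{PV,Okuda} estimate the equivalent continuum critical mass. At order $g^4$, Symanzik's theory predicts a new non-perturbative constant, the response of the critical point to a $\varphi^6$ interaction. We thus expect that the exponent $4$ cannot be raised without further non-perturbative input. An extension to $O(N)$ models would need substitutes for the correlation inequalities of Sec.~\ref{prol}.

\appendix*
\section{Inequalities inherited from the Ising model}

In finite volume the $\Phi^4$ measure is a limit of Ising ferromagnets, with convergence of all moments \cite{SG}. One sets $\varphi_x=\gamma\sum_{i=1}^\nu\sigma_{x,i}$ with $\gamma^4\nu^3=2/g$ and lets $\nu\to\infty$. The couplings are $(1+o(1))/\nu$ within a block and $\gamma^2$ between neighboring blocks. Inequalities that are multilinear in the spins, such as \eqref{TG} and (vi), pass to this limit and then to infinite volume.

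\emph{Inequality (v).} For Ising spins with couplings $\mathcal J_{uv}\ge0$, the Aizenman--Graham inequality \cite{AG} is
\[
-u_4(1,2,3,4)\le\sum_{u,v}\mathcal J_{uv}\av{\sigma_1\sigma_2;\sigma_u\sigma_v}\av{\sigma_3\sigma_v}\av{\sigma_4\sigma_v}
+\av{\sigma_1\sigma_2}\sum_{i=1,2}\av{\sigma_i\sigma_3}\av{\sigma_i\sigma_4}.
\]
Sum the four spins over their blocks, and use $\av{\varphi_x\sigma_{z,i}}=\av{\varphi_x\varphi_z}/(\gamma\nu)$. The couplings within blocks give the sum in (v), with a prefactor tending to $1/(\gamma^4\nu^3)=g/2$. All other terms carry a factor $(\gamma\nu)^{-2}$, which tends to zero.

\emph{Proof of Lemma~\ref{L1}.} It suffices to treat a finite Ising ferromagnet. We may assume that $u$, $v$ and the points of $S=\{x_1,\dots,x_n\}$ are distinct. Coincident points are recovered by attaching auxiliary spins with couplings that tend to infinity. We use random currents \cite{Aizenman} and condition on clusters as in Ref.~\cite{AG}.

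Let $T$ and $T'$ be disjoint odd subsets of $S$. Consider pairs of currents with sources
\[
\partial\mathbf n_1=\{u,v\}\cup T\cup T',\qquad\partial\mathbf n_2=\emptyset,
\]
such that the cluster of $u$ in $\mathbf n_1+\mathbf n_2$ contains $T$ and misses $\{v\}\cup T'$. Let $\mathcal N(T,T')$ be their total weight, divided by the square of the partition function. The switching lemma gives
\begin{equation}\label{switch}
\av{\sigma_u\sigma_v;\sigma_S}=\sum_{T\subset S,\ |T|\ \mathrm{odd}}\mathcal N(T,S\setminus T).
\end{equation}

Condition on the cluster $\mathcal C$ of $u$. The currents outside it produce the factor $\av{\sigma_v\sigma_{T'}}_{\mathcal C^c}$, computed in the graph with $\mathcal C$ removed. By the inequalities of Newman and Griffiths, this factor is at most $\sum_{y\in T'}\av{\sigma_v\sigma_y}_{\mathcal C^c}\av{\sigma_{T'\setminus y}}$. Dropping the condition that $\mathcal C$ misses $T'\setminus y$, we get
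\[
\mathcal N(T,T')\le\sum_{y\in T'}\mathcal N(T,\{y\})\av{\sigma_{T'\setminus y}} .
\]

In $\mathcal N(T,\{y\})$, parity forces the cluster $\mathcal C'$ of $v$ to contain $y$, and this cluster misses $\{u\}\cup T$. Drop the requirement that $T$ be connected to $u$, and condition on $\mathcal C'$. The same argument, applied to $\av{\sigma_u\sigma_T}_{\mathcal C'^c}$, gives
\[
\mathcal N(T,\{y\})\le\sum_{x\in T}\mathcal N(\{x\},\{y\})\av{\sigma_{T\setminus x}} .
\]

For $T'=S\setminus T$, Griffiths' inequality gives $\av{\sigma_{T\setminus x}}\av{\sigma_{T'\setminus y}}\le\av{\sigma_{S\setminus\{x,y\}}}$. By \eqref{switch} for two points,
\[
\mathcal N(\{x\},\{y\})+\mathcal N(\{y\},\{x\})=\av{\sigma_u\sigma_v;\sigma_x\sigma_y}.
\]
There are fewer than $2^n$ sets $T$, and \eqref{TG} follows.\qed

\end{document}
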